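\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\smallskip}

\begin{document}

\begin{center}
{\Large\bf Complete determination of the CP property of a Higgs boson at $\gamma\gamma$ colliders from two lepton directions in $t\bar t$ production}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center} ABSTRACT \end{center}
{\small
A scalar $\phi$ of indefinite CP parity enters $\gamma\gamma\to t\bar t$ through eight real products of form factors, four CP even and four CP odd. We show that all eight are fixed by the laboratory directions of the two decay leptons, with circularly polarised photons and a single beam energy. Linear polarisation, top reconstruction and lepton energies are not needed. We construct eight asymmetries in which the square of the Higgs amplitude cancels, so that they are exactly linear in the eight products, and we invert them in closed form. The inverse is proved to exist for every mass and nonzero width and for every photon spectrum which is not monochromatic. For the CP even products this needs a sign condition on the photon helicities, which we verify for the standard backscattered laser setup. One calibration asymmetry then removes the dependence on the $tbW$ vertex to all orders in the anomalous couplings. Higher harmonics of the same asymmetries dispense with the sign condition, and determine the masses, widths and couplings of any finite number of overlapping scalars. The results are analytic, and hold for leading order production of on-shell top quarks.}

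\section{Introduction}

In models with more than one Higgs doublet the heavy neutral scalars need not be CP eigenstates. If such a scalar $\phi$ is found, one will want to know whether its couplings violate CP, and also which of them do so and by how much. The process $\gamma\gamma\to t\bar t$ is well suited to this. The $\phi$ exchange interferes with a known QED continuum, the photon helicities can be chosen, and the top spins are passed on to the decay products. The amplitude depends on two real $\phi t\bar t$ form factors $S_t,P_t$ and two complex $\phi\gamma\gamma$ form factors $S_\gamma,P_\gamma$. They occur in eight real products $x_i,y_i$, five of which are independent.

Photon polarisation asymmetries for Higgs production were proposed in Ref.~\cite{gunion}, and the CP odd spin structures of the $t\bar t$ pair were identified in Ref.~\cite{abb}. Asakawa, Choi, Hagiwara and Lee~\cite{achl} gave a complete determination of the eight products. It uses linearly polarised photons, the scattering plane and the top helicities. Linear polarisation is, however, small in the hard part of the backscattered spectrum. Asakawa and Hagiwara~\cite{ah} therefore studied circular polarisation, for CP eigenstates and with reconstructed top quarks.

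Godbole, Rindani and Singh~\cite{grs,godbole} avoided reconstruction altogether by using asymmetries in the beam helicity and the lepton charge. These are unaffected by anomalous $tbW$ couplings to first order. Only three of them are independent, and as noted in Ref.~\cite{godbole} they cannot determine all the $x_i,y_i$. Later work has treated overlapping scalars~\cite{elp}, fermion polarisation~\cite{gkrs} and, recently, the $t\bar t$ spin density matrix~\cite{choi,lamba,zhang}. The spin observables in these studies are defined in the top rest frames. To our knowledge no complete determination has been given which does without both linear polarisation and top reconstruction.

We give one here, using the laboratory directions of the two leptons in $\gamma\gamma\to t\bar t\to l^+l^-X$. It exploits the energy spread of the photons. The phase of the $\phi$ propagator turns as the energy crosses the spectrum, and different harmonics of the azimuthal angle between the leptons weight the spectrum differently. Two harmonics thus see a coupling multiplied by two different phases, which fixes its real and imaginary parts. The main task is to prove that the two phases never coincide.

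In section 2 we set up the calculation of the lepton distribution. In section 3 we construct the asymmetries, invert them (Result 1) and remove the dependence on the decay vertex (Result 2). In section 4 we treat unknown widths, several scalars and general spectra (Result 3), and discuss angular cuts and the size of the effects.

\section{Formalism and calculation of the dilepton angular distribution}

As in Refs.~\cite{grs,godbole}, production is described by the Born continuum plus $\phi$ exchange, the top quarks are on shell, the leptons are massless and the lepton energies are integrated over. In the $\gamma\gamma$ frame, of energy $\sqrt s$, the $t$ moves along $\hat n$ with velocity $\beta$ and polar angle $\theta_t$. We write
\be
c=\cos\theta_t,\qquad \gamma_t=\frac{\sqrt s}{2m_t}=\cosh\xi,\qquad \Pi=\frac1{1-\beta^2c^2}.
\ee
The nonzero helicity amplitudes $A(\lambda_1,\lambda_2;\sigma,\bar\sigma)$ are given in Eqs.~(5) and (6) of Ref.~\cite{achl}, and of Ref.~\cite{grs}. In units of $8\pi\alpha Q_t^2$ they are
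\begin{align}
A_\sigma\equiv A(\lambda,\lambda;\sigma,\sigma)&=(\lambda+\sigma\beta)\,\Pi/\gamma_t+D(s)\,(S_\gamma+i\lambda P_\gamma)(\sigma\beta S_t-iP_t),\label{amp0}\\
A(\lambda,-\lambda;\sigma,\sigma)&=-\sigma\beta\sin^2\theta_t\;\Pi/\gamma_t,\nonumber\\
A(\lambda,-\lambda;\sigma,-\sigma)&=-\beta(c+\lambda\sigma)\sin\theta_t\;\Pi,\label{amp2}
\end{align}
where
\be
D(s)=\frac{\epsilon\,s}{s-s_\phi},\qquad s_\phi=m_\phi^2-im_\phi\Gamma_\phi,\qquad \epsilon=\frac{e\,m_t}{32\pi^2Q_t^2M_W}.
\ee
The cross-section is $d\hat\sigma/dc=\sigma_0\sum_{\sigma\bar\sigma}|A|^2$ with $\sigma_0=6\pi\alpha^2Q_t^4\beta/s$.

The CP even products $x_i$ and the CP odd products $y_i$ of Ref.~\cite{godbole} can be collected into four complex numbers,
\begin{align}
X_\pm&=S_tS_\gamma\pm P_tP_\gamma=(x_1+ix_2)\pm(x_3+ix_4),\nonumber\\
Y_\pm&=S_tP_\gamma\pm P_tS_\gamma=(y_1+iy_2)\pm(y_3+iy_4).\label{XY}
\end{align}
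We also define
\begin{align}
u_\lambda&=(S_\gamma+i\lambda P_\gamma)(S_t-i\lambda P_t)=X_++i\lambda Y_-,\nonumber\\
v_\lambda&=(S_\gamma+i\lambda P_\gamma)(S_t+i\lambda P_t)=X_-+i\lambda Y_+,\label{uv}
\end{align}
and $U_\lambda=Du_\lambda$, $V_\lambda=Dv_\lambda$. Eq.~(\ref{amp0}) then reads
\be
A_\sigma=(\lambda+\sigma\beta)\,G_U-(\lambda-\sigma\beta)\,G_V,\qquad G_U=\frac\Pi{\gamma_t}+\frac{U_\lambda}2,\quad G_V=\frac{V_\lambda}2 .
\label{ampUV}
\ee
Let $\Sigma=|A_+|^2+|A_-|^2$, $\Delta=|A_+|^2-|A_-|^2$ and $\Xi+i\Lambda=2A_+A_-^*$. From Eq.~(\ref{ampUV}), $\Delta=4\lambda\beta(|G_U|^2-|G_V|^2)$ and $\Lambda=8\lambda\beta\,\Im(G_VG_U^*)$. The terms quadratic in the Higgs amplitude do not depend on $c$, so that
\be
\frac{d\Delta}{dc}=\frac{4\lambda\beta}{\gamma_t}\left(\frac{2\Pi}{\gamma_t}+\Re\, U_\lambda\right)\frac{d\Pi}{dc},\qquad
\frac{d\Lambda}{dc}=\frac{4\lambda\beta}{\gamma_t}\,\Im\, V_\lambda\,\frac{d\Pi}{dc}.
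\label{deriv}
\ee
Our asymmetries will involve the Higgs couplings only through these two derivatives.

\head{The decay, for an arbitrary vertex}

When everything except the lepton direction is summed over, rotational invariance fixes the decay matrices in the $t$ and $\bar t$ rest frames to be
\be
\frac{B}{4\pi}\,(1+\kappa\,\vec\sigma\cdot\hat a),\qquad \frac{\bar B}{4\pi}\,(1+\bar\kappa\,\vec\sigma\cdot\hat a').
\label{decay}
\ee
Here $\hat a$ is the direction of the $l^+$ and $\hat a'$ is {\it minus} the direction of the $l^-$. The branching ratios $B,\bar B$ and the analysing powers $\kappa,\bar\kappa$ contain all the decay dynamics. The known decoupling theorem~\cite{hioki,rindani,grs,gprs} states that, at tree level, $\kappa=\bar\kappa=1$ to first order in the anomalous $tbW$ couplings. It fails at second order~\cite{grs,asb}. We assume only that $\kappa$ and $\bar\kappa$ are positive, and we allow $\kappa\neq\bar\kappa$ and $B\ne\bar B$.

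For equal photon helicities the spin state, quantised along $\hat n$, is $A_+|\!\uparrow\downarrow\rangle-A_-|\!\downarrow\uparrow\rangle$. The relative sign is the one for which a pure $P_t$ coupling gives the singlet. The expectation value of the product of the two brackets in Eq.~(\ref{decay}) is
\be
\Sigma+\Delta\,(\kappa a_n-\bar\kappa a'_n)-\kappa\bar\kappa\left[\Sigma\,a_na'_n+\Xi\,\hat a_\perp\!\cdot\hat a'_\perp+\Lambda\,\hat n\cdot(\hat a\times\hat a')\right],
\label{rest}
\ee
where $n$ and $\perp$ denote components along and across $\hat n$.

\head{Averages over the lepton directions}

In the $\gamma\gamma$ frame let $\hat l$ be the direction of the $l^+$ and $\hat l'$ minus that of the $l^-$. Their pseudorapidities and azimuths are $(\eta,\varphi)$ and $(\eta',\varphi')$. The $t$ and $\bar t$ are back to back, so $\hat l$ and $\hat l'$ are obtained from $\hat a$ and $\hat a'$ by the {\it same} boost, with four-velocity $p=p_t/m_t$. With $l=(1,\hat l)$, the aberration formula $d\Omega_a=d\Omega_l/(p\cdot l)^2$ gives, for any integrable function $f$,
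\be
\int\frac{d\Omega_a}{4\pi}\,f(\hat l)=\int\frac{d\Omega_l}{4\pi}\,\frac{f(\hat l)}{(p\cdot l)^2}\equiv F(p).
\label{poisson}
\ee
This is the Poisson integral on the velocity hyperboloid $p^2=1$~\cite{helgason}. We use two of its properties.

First, $F$ is harmonic. Indeed, $q=p\cdot l$ obeys $\nabla^2q=3q$ and $|\nabla q|^2=q^2$ on the hyperboloid, so $\nabla^2q^{-2}=0$.

Second, the spin acts as a derivative. A unit vector $\hat e$ in the top rest frame is a tangent vector $e$ of the hyperboloid, and $\hat e\cdot\hat a=-e\cdot l/p\cdot l$. Differentiating Eq.~(\ref{poisson}) along $e$ gives
\be
\int\frac{d\Omega_a}{4\pi}\,(\hat e\cdot\hat a)\,f(\hat l)=\frac12\nabla_eF .
\label{spin}
\ee
The average of $f_1(\hat l)f_2(\hat l')$ with the weight (\ref{rest}) is therefore
\begin{align}
&\Sigma F_1F_2+\frac\Delta2\,(\kappa F_2\,\partial_\xi F_1-\bar\kappa F_1\,\partial_\xi F_2)\nonumber\\
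&\qquad-\frac{\kappa\bar\kappa}4\left[\Sigma\,\partial_\xi F_1\partial_\xi F_2+\Xi\,\nabla_\perp F_1\!\cdot\!\nabla_\perp F_2+\Lambda\,\hat n\cdot(\nabla F_1\times\nabla F_2)\right].
\label{master}
\end{align}

Besides the polar coordinates $(\xi,\theta_t,\varphi_t)$ we use cylindrical ones,
\be
p=(\cosh\rho\cosh\zeta,\ \sinh\rho\cos\varphi_t,\ \sinh\rho\sin\varphi_t,\ \cosh\rho\sinh\zeta).
\ee
The metric is $d\xi^2+\sinh^2\!\xi\,d\Omega^2=d\rho^2+\cosh^2\!\rho\,d\zeta^2+\sinh^2\!\rho\,d\varphi_t^2$, and
\be
\sinh\rho=\beta\gamma_t\sin\theta_t,\quad \tanh\zeta=\beta c,\quad \cosh\rho\cosh\zeta=\gamma_t,\quad \Pi=\cosh^2\zeta .
\label{cyl}
\ee
The measure in Eq.~(\ref{poisson}) becomes
$$\frac{d\eta\,d\varphi}{4\pi\,[\cosh\rho\cosh(\eta-\zeta)-\sinh\rho\cos(\varphi-\varphi_t)]^2},$$
which is even in $\eta-\zeta$ and in $\varphi-\varphi_t$. Hence, for integer $k\geq0$, the map $f\to F$ acts as
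\be
e^{\pm ik\varphi}\to H_ke^{\pm ik\varphi_t},\qquad \eta\,e^{\pm ik\varphi}\to\zeta H_ke^{\pm ik\varphi_t},\qquad \eta^2e^{\pm ik\varphi}\to J_ke^{\pm ik\varphi_t},
\label{transf}
\ee
where $J_k=\zeta^2H_k+M_k$, and $H_k,M_k$ are real functions of $\rho$ alone. The function $M_k$ will drop out.

Clearly $H_0=1$. For $k\ge1$ define $\chi(\eta)>0$ by $\cosh\chi=\coth\rho\cosh\eta$. Differentiating $\int_0^{2\pi}d\varphi\cos k\varphi/(\cosh\chi-\cos\varphi)=2\pi e^{-k\chi}/\sinh\chi$ with respect to $\chi$, we obtain
\be
H_k=\int_0^\infty d\eta\;e^{-k\chi}\,\frac{k\sinh\chi+\cosh\chi}{\sinh^2\!\rho\,\sinh^3\!\chi}=k\int_0^\infty d\eta\;e^{-k\chi}\ >0 .
\label{Hk}
\ee
For the second equality, note that $(d\chi/d\eta)^2=1-(\sinh\rho\sinh\chi)^{-2}$. The two integrands then differ by the $\eta$ derivative of $e^{-k\chi}d\chi/d\eta$, and this function vanishes at both ends. Finally we put
\be
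r=\ln\cosh\rho,\qquad I_k=\int_0^r H_k^2\,dr' .
\ee

\section{Asymmetries and the determination of the form factors}

\head{Asymmetries}

Let $\eta_\pm$ and $\varphi_\pm$ be the {\it laboratory} pseudorapidities and azimuths of $l^\pm$, and let $\psi=\varphi_+-\varphi_--\pi$. We give each event the weights
\be
w^C_k=(\eta_+^2-\eta_-^2)\cos k\psi,\quad w^T_k=(\eta_+-\eta_-)\sin k\psi,\quad w^F_k=(\eta_+-\eta_-)\cos k\psi .
\label{weights}
\ee
The first and third are odd under exchange of the lepton charges. The second is odd under reflection in a plane containing the beams. The lowest ones are relatives of the lepton momentum correlations of Ref.~\cite{bern}. The asymmetries ${\cal C}_k$, ${\cal T}_k$ and ${\cal F}_k$ are the expected sums of these weights over all dilepton events. We do not divide by the number of events.

If $\eta_0$ is the rapidity of the $\gamma\gamma$ frame, then $\eta_+=\eta_0+\eta$, $\eta_-=\eta_0-\eta'$ and $\psi=\varphi-\varphi'$. Thus $w_k^T$ and $w_k^F$ do not depend on $\eta_0$, while
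\be
w^C_k=(\eta^2-\eta'^2)\cos k\psi+2\eta_0\,w^F_k .
\label{boost}
\ee

\head{Equal photon helicities}

Insert Eq.~(\ref{transf}) in Eq.~(\ref{master}). Each term has $F_1=b_1e^{ik\varphi_t}$ and $F_2=b_2e^{-ik\varphi_t}$ with real $b_{1,2}$. All the terms of Eq.~(\ref{master}) are then real, except the last, in which
\be
\hat n\cdot(\nabla F_1\times\nabla F_2)=\frac{ik}{\sinh^2\xi}\,\frac{d(b_1b_2)}{dc}.
\ee
So the sine weights see only $\Lambda$, and the cosine weights see only $\Sigma$, $\Delta$ and $\Xi$.

For $w_k^F$ the average is odd in $c$, because $\Sigma,\Delta,\Xi$ are even and $\zeta$ is odd. It integrates to zero, and the boost term in Eq.~(\ref{boost}) drops out.

For $w_k^T$ the two products $b_1b_2$ add up to $2\zeta H_k^2$, which vanishes at $c=\pm1$ for $k\ge1$. Denoting the average (\ref{master}) by $\langle\ \rangle$ and integrating by parts,
\be
\int_{-1}^1dc\,\langle w_k^T\rangle=\frac{k\,\kappa\bar\kappa}{2\sinh^2\xi}\int_{-1}^1dc\,\frac{d\Lambda}{dc}\,\zeta H_k^2 .
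\label{Tint}
\ee

The weight $(\eta^2-\eta'^2)\cos k\psi$ is antisymmetric in $\hat l,\hat l'$. Only the $\Delta$ term survives, and it equals $\frac12(\kappa+\bar\kappa)\Delta\,j_\xi$, where
$$\vec j=H_k\nabla J_k-J_k\nabla H_k .$$
This current is conserved, since $H_ke^{-ik\varphi_t}$ and $J_ke^{ik\varphi_t}$ are smooth and harmonic. Consider the cap $\cos\theta_t>c$ of the sphere of radius $\xi$. The flux through it equals the flux through the disc of constant $\zeta$ with the same rim. On the disc the normal component of $\vec j$ is $2\zeta H_k^2/\cosh\rho$, and the area element is $\sinh\rho\,d\rho\,d\varphi_t$. Therefore
\be
\sinh^2\!\xi\int_c^1dc'\,j_\xi=2\zeta I_k .
\ee
As $I_k=0$ at $c=\pm1$, an integration by parts gives
\be
\int_{-1}^1dc\,\langle w_k^C\rangle=\frac{\kappa+\bar\kappa}{\sinh^2\xi}\int_{-1}^1dc\,\frac{d\Delta}{dc}\,\zeta I_k .
\label{Cint}
\ee

The decay thus enters through two positive constants only,
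\be
N_C=B\bar B\,(\kappa+\bar\kappa),\qquad N_T=B\bar B\,\kappa\bar\kappa .
\ee
Using Eq.~(\ref{deriv}), we find for $\lambda_1=\lambda_2=\lambda$ and any $\eta_0$,
\begin{gather}
\int d\hat\sigma\,w_k^C=\lambda N_C\,(K^C_k\,\Re\, U_\lambda+K_k^0),\nonumber\\
\int d\hat\sigma\,w_k^T=\lambda N_T\,K^T_k\,\Im\, V_\lambda,\qquad \int d\hat\sigma\,w_k^F=0,
\label{resp}
\end{gather}
with the response functions
\be
\left\{K^C_k,\ K^T_k,\ K^0_k\right\}(s)=\frac{4\sigma_0}{\beta\gamma_t^3}\int_{-1}^1dc\,\frac{d\Pi}{dc}\,\zeta\,\left\{I_k,\ \frac k2H_k^2,\ \frac{2\Pi}{\gamma_t}I_k\right\}.
\label{K}
\ee
They are positive above threshold ($k\geq1$ for $K^T_k$). No expansion in the couplings has been made.

\head{Opposite photon helicities}

Only the continuum contributes here. The amplitudes (\ref{amp2}) are real, so the lepton distribution is symmetric under reflection in the production plane, and $w_k^T$ averages to zero.

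By charge conjugation invariance, the spin independent term and the term in $\kappa\bar\kappa$ are symmetric under $l^+\leftrightarrow l^-$. They do not contribute to $w_k^C$ or $w_k^F$. The remaining terms are $\vec P\cdot(\kappa\hat a+\bar\kappa\hat a')$, and Eq.~(\ref{amp2}) gives
\be
\vec P=4\lambda_1\beta^2\Pi^2\sin^2\!\theta_t\left(c\,\hat n-\frac{\sin\theta_t}{\gamma_t}\,\hat\theta_t\right),
\ee
with $\hat\theta_t$ the unit vector of increasing $\theta_t$. By Eq.~(\ref{cyl}), the derivative along the vector in brackets is $\cosh^{-2}\!\rho\;\partial_\zeta+\tanh\zeta\tanh\rho\;\partial_\rho$. It is odd under $\zeta\to-\zeta$, so the first term of Eq.~(\ref{boost}) integrates to zero. Eqs.~(\ref{spin}) and (\ref{transf}) now give
\be
\int d\hat\sigma\,w_k^F=\lambda_1N_CK_k^F,\qquad \int d\hat\sigma\,w_k^C=2\eta_0\lambda_1N_CK_k^F,
\label{resp2}
\ee
where
\be
K_k^F=2\sigma_0\beta^2\int_{-1}^1dc\;\Pi^2\sin^2\!\theta_t\left[\frac{H_k^2}{\cosh^2\rho}+\zeta\tanh\zeta\tanh\rho\,\frac{dH_k^2}{d\rho}\right].
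\ee
In particular $K_0^F>0$.

\head{Folding with the photon spectrum}

We use the two beam settings $h=\pm$ of Ref.~\cite{godbole}, which differ by reversing all electron and laser helicities. Let $dL_{\lambda_1\lambda_2}(s,\eta_0)$ be the luminosities for $h=+$; for $h=-$ both photon helicities are reversed. We take the luminosities as known, and assume only that they are finite and that the photon energies are bounded. They need not factorise between the two beams. Let
$$dL^\pm(s)=dL_{++}\pm dL_{--},$$
integrated over $\eta_0$ and restricted to $s>4m_t^2$.

In this section $m_\phi$ and $\Gamma_\phi>0$ are known and the form factors are constant over the spectrum, as in Ref.~\cite{godbole}. We can then calculate the numbers
\begin{gather}
Z_k^{C\pm}=\int dL^\pm\,K^C_k\,D,\qquad Z_k^{T\pm}=\int dL^\pm\,K^T_k\,D,\nonumber\\
E_k=\int dL^-K_k^0+\int(dL_{+-}-dL_{-+})\,2\eta_0K_k^F .
\end{gather}
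Put ${\cal C}_k^\pm=\frac12[{\cal C}_k(h=+)\pm{\cal C}_k(h=-)]$, and similarly for ${\cal T}_k^\pm$. Eqs.~(\ref{uv}), (\ref{resp}) and (\ref{resp2}) give
\begin{align}
{\cal C}_k^+&=N_C\,\Re\,(iY_-Z_k^{C+}), & {\cal C}_k^-&=N_C\left[\Re\,(X_+Z_k^{C-})+E_k\right],\nonumber\\
{\cal T}_k^+&=N_T\,\Re\,(Y_+Z_k^{T+}), & {\cal T}_k^-&=N_T\,\Re\,(-iX_-Z_k^{T-}).
\label{linear}
\end{align}
Each family of asymmetries depends linearly on just one of the four complex unknowns.

\head{Inversion}

\noindent{\bf Result 1.} {\it Let $N_C$ and $N_T$ be given. For any $m_\phi$ and any $\Gamma_\phi>0$:

(a) If $dL^+$ is not concentrated at one energy, then ${\cal C}_0^+,{\cal C}_1^+,{\cal T}_1^+,{\cal T}_2^+$ determine $y_1,\dots,y_4$.

(b) If $dL^-$ has one sign and is not concentrated at one energy, then ${\cal C}_0^-,{\cal C}_1^-,{\cal T}_1^-,{\cal T}_2^-$ determine $x_1,\dots,x_4$.

Each family in Eq.~(\ref{linear}) gives two equations $d_j=\Re(qZ_j)$, $j=1,2$, for $q=iY_-$, $X_+$, $Y_+$ or $-iX_-$. Their unique solution is}
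\be
q=i\,\frac{d_1Z_2^*-d_2Z_1^*}{\Im\,(Z_1^*Z_2)},\qquad \Im\,(Z_1^*Z_2)>0 .
\label{inverse}
\ee

Here $j=1,2$ label the lower and the higher harmonic, and a vanishing luminosity counts as concentrated. The formula for $q$ is checked by substitution. We prove the inequality in three steps.

{\it (i) Higher harmonics favour larger transverse momentum.} Since $H_ke^{ik\varphi_t}$ is harmonic, $(\sinh\rho\cosh\rho\,H_k')'=k^2\coth\rho\,H_k$, where primes denote $d/d\rho$. Hence
\be
\left[\sinh\rho\cosh\rho\,(H_kH_{k+1}'-H_k'H_{k+1})\right]'=(2k+1)\coth\rho\;H_kH_{k+1}>0 .
\ee
The bracket vanishes at $\rho=0$, so $H_{k+1}/H_k$ is strictly increasing. In particular $H_2^2/H_1^2$ is strictly increasing. So is $I_1/I_0$, which is the mean of the increasing function $H_1^2$ over $[0,r]$.

{\it (ii) Higher harmonics favour larger $s$.} Put $R=\ln\gamma_t$. By Eq.~(\ref{cyl}), $\cosh\zeta=e^{R-r}$ and $\Pi=e^{2(R-r)}$. For any function $\Phi(r)$ the integral in Eq.~(\ref{K}) is therefore a convolution,
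\be
\int_{-1}^1dc\,\frac{d\Pi}{dc}\,\zeta\,\Phi=\int_0^\infty dr\,g(R-r)\,\Phi(r)\equiv\widehat\Phi(R),
\label{conv}
\ee
with $g(x)=4e^{2x}\,{\rm arccosh}\,e^x$ for $x>0$ and $g=0$ otherwise. The derivative of ${\rm arccosh}\,e^x$ is $(1-e^{-2x})^{-1/2}$, which decreases. So this function is concave, and $\ln g$ is concave for $x>0$.

We now use the composition formula familiar from the theory of total positivity~\cite{karlin}. Take $(\Phi_1,\Phi_2)=(I_0,I_1)$ or $(H_1^2,H_2^2)$. For $R<R'$,
\begin{align}
\widehat\Phi_1(R)\widehat\Phi_2(R')-\widehat\Phi_1(R')\widehat\Phi_2(R)&=\iint_{0<r<r'}dr\,dr'\,\left[\Phi_1(r)\Phi_2(r')-\Phi_1(r')\Phi_2(r)\right]\nonumber\\
&\quad\times\left[g(R-r)g(R'-r')-g(R-r')g(R'-r)\right].
\end{align}
The first bracket is positive by (i). For $r'<R$ the second is non-negative by the concavity of $\ln g$: both products have the same sum of arguments, and those of the second lie further apart. For $r'\ge R$ the second product vanishes, and the first is positive when $r<R<r'<R'$. The integral is thus positive. It follows that $K_1^C/K_0^C$ and $K_2^T/K_1^T$ increase strictly with $s$.

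{\it (iii) The propagator phase turns in one direction.} We have
\be
\Im\,[D(s)^*D(s')]=\epsilon^2m_\phi\Gamma_\phi\,\frac{s\,s'\,(s'-s)}{|s-s_\phi|^2\,|s'-s_\phi|^2}.
\ee
This is antisymmetric in $s,s'$. Writing $Z_j=\int dL\,K_jD$ for any of the four families,
\be
\Im\,(Z_1^*Z_2)=\iint_{s<s'}dL(s)\,dL(s')\,\left[K_1(s)K_2(s')-K_1(s')K_2(s)\right]\Im\,[D(s)^*D(s')].
\ee
The integrand is positive by (ii). Under the stated conditions the measure on $s<s'$ is non-negative and nonzero. This proves Result 1.

The quadratic relations among the $x_i,y_i$ were not used, and there is no discrete ambiguity. Part (a) also holds for unpolarised photons. The weights have finite variance, so the statistical errors on all eight products, varied simultaneously, fall as the inverse square root of the luminosity. The blind region, in the sense of Ref.~\cite{godbole}, therefore shrinks to a point. This cannot happen at a generic point with three asymmetries for five parameters. The condition on the energy spread is necessary for Eq.~(\ref{inverse}), since $Z_2/Z_1$ is real for monochromatic photons.

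\head{Independence from the decay vertex to all orders}

It remains to eliminate $N_C$ and $N_T$. By Eqs.~(\ref{resp}) and (\ref{resp2}), in any beam setting
\be
{\cal F}_0=N_C\int(dL_{+-}-dL_{-+})\,K_0^F ,
\label{cal}
\ee
with no contribution from the scalar. We call a setting in which this integral is nonzero a calibration run. The natural choice is to reverse the helicities of one beam only.

\medskip
\noindent{\bf Result 2.} {\it Assume both conditions of Result 1. The eight asymmetries, together with ${\cal F}_0$ from a calibration run, determine all the $x_i,y_i$ without any knowledge of the positive numbers $B,\bar B,\kappa,\bar\kappa$.}
\medskip

Indeed, Eq.~(\ref{cal}) gives $N_C$. Result 1 applied to the ${\cal C}_k^\pm$ then gives $X_+$ and $Y_-$, that is $u_\pm$. Applied to the ${\cal T}_k^\pm$ it gives $\tilde v_\lambda=N_Tv_\lambda$. Since $S_t$ and $P_t$ are real, Eq.~(\ref{uv}) shows that $|v_\lambda|=|u_\lambda|$. Hence
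\be
v_\lambda=|u_\lambda|\,\frac{\tilde v_\lambda}{|\tilde v_\lambda|},
\ee
with $v_\lambda=0$ if $u_\lambda=0$. This gives $X_-$ and $Y_+$, and proves the result.

The two sources of CP violation are now separated. For a nonzero Higgs amplitude,
\be
\frac{S_t+i\lambda P_t}{S_t-i\lambda P_t}=\frac{v_\lambda}{u_\lambda}
\ee
for each $\lambda$ with $u_\lambda\ne0$, which fixes the ratio $P_t:S_t$. Eq.~(\ref{uv}) then fixes $S_\gamma$ and $P_\gamma$. The only freedom left is to multiply $S_t,P_t$ and divide $S_\gamma,P_\gamma$ by a common real number, and this does not change the amplitude.

In Refs.~\cite{grs,godbole,hioki,rindani,gprs} the independence from the decay vertex rests on $\kappa=\bar\kappa=1$ and is limited to first order. Here only Eq.~(\ref{decay}) has been used. Result 2 therefore covers all orders in the anomalous couplings, CP violation in the decay, four-fermion operators and radiative corrections to the decay.

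\section{Effect of unknown widths, several scalars and realistic photon spectra}

\head{The backscattered laser spectrum}

We first verify the conditions above for the ideal spectrum~\cite{ginzburg}, with fully polarised electrons and laser photons of opposite helicity. Let $z$ be the fraction of the beam energy $E_b$ carried by the photon, $x$ the usual Compton parameter and $z_m=x/(1+x)$. From Eqs.~(33) and (40) of Ref.~\cite{grs}, the densities $n_\pm$ of photons with helicity equal and opposite to that of the electron have the ratio
\be
Q(z)=\frac{n_+}{n_-}=\frac{z^2\,[1+(1+x)z]}{x^2\,(1-z)\,(1-z/z_m)^2}.
\ee
This is a power series with non-negative coefficients. It is therefore increasing, and $Q(z_1)Q(z_2)\ge Q(\sqrt{z_1z_2})^2$ by the Cauchy--Schwarz inequality.

For $x=4.8$ one has $Q(0.55)\simeq1.09>1$. Above threshold $\sqrt{z_1z_2}\ge m_t/E_b$, which exceeds $0.55$ for the beam energy $E_b=310$~GeV of Ref.~\cite{godbole}. Hence $n_+(z_1)n_+(z_2)>n_-(z_1)n_-(z_2)$ throughout, and $dL^-$ is positive. Reversing one beam turns the same difference into $dL_{+-}-dL_{-+}$, which gives a calibration run. Results 1 and 2 thus apply to this setup.

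\head{Arbitrary spectra and line shapes}

At higher beam energy, or with nonlinear effects, $dL^-$ may change sign. The mass and width may also be unknown, or several scalars may overlap. All these cases are covered by using more harmonics. Eq.~(\ref{resp}) was derived from Eq.~(\ref{ampUV}) alone, so it holds for arbitrary bounded functions $U_\lambda(s)$ and $V_\lambda(s)$.

\medskip
\noindent{\bf Result 3.} {\it For any photon spectrum and given $N_C,N_T$, the asymmetries ${\cal C}_k$ and ${\cal T}_k$ with $k\ge1$ determine uniquely the two distributions in $s>4m_t^2$}
\be
\sum_\lambda\lambda\,\Re\, U_\lambda(s)\,dL_{\lambda\lambda}(s),\qquad \sum_\lambda\lambda\,\Im\, V_\lambda(s)\,dL_{\lambda\lambda}(s).
\label{meas}
\ee

To prove this, suppose that two candidates for the second distribution give the same ${\cal T}_k$. Let $d\nu(R)$ be their difference multiplied by $\sigma_0/\beta\gamma_t^3$. It is a finite signed measure on $0<R\le R_{\max}$. By Eq.~(\ref{conv}), the continuous function $f(r)=\int d\nu(R)\,g(R-r)$ satisfies
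\be
\int_0^{R_{\max}}dr\,f(r)\,H_k^2=0\qquad(k\ge1).
\label{null}
\ee
For the first distribution and the ${\cal C}_k$, the same equation holds with $f(r)$ replaced by $\int_r^{R_{\max}}f$, whose vanishing also implies $f=0$. It is therefore enough to show that Eq.~(\ref{null}) forces a continuous $f$ to vanish, and that $f=0$ forces $\nu=0$.

Define $\chi_0$ by $\cosh\chi_0=\coth\rho$. It ranges from some $\chi_{\min}>0$ to infinity. Eq.~(\ref{Hk}) becomes
$$H_k=k\int_{\chi_0}^\infty d\chi\;e^{-k\chi}\,\frac{\mu(\chi,\chi_0)}{\sqrt{\chi-\chi_0}},\qquad \mu=\sinh\chi\,\sqrt{\frac{\chi-\chi_0}{\sinh(\chi-\chi_0)\sinh(\chi+\chi_0)}},$$
where $\mu$ is smooth. Squaring, $H_k^2=k^2\int_{2\chi_0}^\infty d\tau\,e^{-k\tau}\,{\cal K}(\tau,\chi_0)$, with
$${\cal K}=2\int_0^{\pi/2}d\vartheta\;\mu\big(\chi_0+(\tau-2\chi_0)\sin^2\vartheta,\chi_0\big)\,\mu\big(\chi_0+(\tau-2\chi_0)\cos^2\vartheta,\chi_0\big).$$
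This kernel is smooth and positive, and ${\cal K}(2\chi_0,\chi_0)=\frac\pi2\tanh\chi_0$. With $\tilde f(\chi_0)=f\,|dr/d\chi_0|$, Eq.~(\ref{null}) says that
\be
\Theta(\tau)=\int_{\chi_{\min}}^{\tau/2}d\chi_0\,\tilde f(\chi_0)\,{\cal K}(\tau,\chi_0)
\ee
is orthogonal to $e^{-k\tau}$ on $\tau>2\chi_{\min}$ for every $k\ge1$. Also $\int d\tau\,e^{-\tau}|\Theta|\le\int dr\,|f|H_1^2$ is finite. The Weierstrass approximation theorem in the variable $e^{-\tau}$ then gives $\Theta=0$. Differentiating,
\be
\frac\pi4\tanh\frac\tau2\;\tilde f(\tau/2)=-\int_{\chi_{\min}}^{\tau/2}d\chi_0\,\tilde f(\chi_0)\,\partial_\tau{\cal K}(\tau,\chi_0),
\ee
and Gronwall's inequality gives $\tilde f=0$ on every finite interval.

Next, differentiate $e^{2r}f(r)=0$ with respect to $r$. With $\omega=e^{2r}$ this gives Abel's equation,
$$\int_{\gamma_t^2>\omega}d\nu\,\frac{\gamma_t^3}{\sqrt{\gamma_t^2-\omega}}=0\qquad\mbox{for almost all }\omega>1 .$$
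Multiplying by $(\omega-\omega_0)^{-1/2}$ and integrating over $\omega>\omega_0$ yields $\pi\int_{\gamma_t^2>\omega_0}\gamma_t^3\,d\nu=0$ for every $\omega_0>1$. Hence $\nu=0$, which proves Result 3.

There are two consequences. First, the sign condition in Result 1(b) can be dropped if the two harmonics are chosen to suit the spectrum. Suppose that $\Im(Z_k^*Z_{k'})=0$ for all pairs in one family. Then some $q\ne0$ has $\Re(qZ_k)=0$ for all $k$, and the proof above gives $\Re(qD)\,dL^-=0$. But $\Re(qD)$ vanishes for at most one $s>0$, so $dL^-$ would be concentrated at one energy.

Second, the resonance parameters need not be known. For a finite number of scalars, with or without mixing, let
\be
U_\lambda=\sum_j\frac{\epsilon\,s\,u_{\lambda j}}{s-s_j},\qquad V_\lambda=\sum_j\frac{\epsilon\,s\,v_{\lambda j}}{s-s_j},\qquad \Im\,s_j<0,
\ee
with distinct poles $s_j$. Suppose that $dL^+$ and $dL^-$ have nonvanishing densities on some interval of $s$. The distributions (\ref{meas}) for $h=\pm$ then give $\Re\,U_\lambda$ and $\Im\,V_\lambda$ on this interval, for each $\lambda$. Now $2\Re\,U_\lambda$ is the restriction of the rational function $U_\lambda(s)+U_\lambda(s^*)^*$, which is fixed by its values on an interval. Its poles and residues in the lower half plane are those of $U_\lambda$. The same argument applies to $V_\lambda$. Thus the number of contributing scalars, their masses, their widths and all the $u_{\lambda j},v_{\lambda j}$ are determined at one beam energy. If $N_T$ is not known, the $v_{\lambda j}$ are fixed up to one common positive factor. For a single scalar this factor is removed as in Result 2.

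\head{Angular cuts and size of the asymmetries}

The explicit inverse (\ref{inverse}) assumes full angular coverage, but uniqueness does not. The laboratory distribution of the two lepton directions is an integral, over a bounded set of top momenta, of rational functions of these directions. Their denominators are powers of $p\cdot l$ and are bounded away from zero. The distribution is therefore real analytic on the product of the two spheres. Two parameter sets which give the same distribution for $\theta_0<\theta_{l^\pm}<\pi-\theta_0$ give the same distribution everywhere, and hence the same asymmetries. The accepted distributions thus determine the couplings for any cut $\theta_0<\pi/2$.

Uniqueness does not imply high precision. For small $\beta$ one has $I_0\simeq\rho^2/2$ and $H_1\simeq\pi\rho/4$. For $\kappa=\bar\kappa=1$, the Higgs contributions to $w_0^C$ and $w_1^T$ per continuum event with equal photon helicities are then
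\be
\frac{8}{15}\,\beta^4\,\lambda\,\Re\, U_\lambda\qquad\mbox{and}\qquad\frac{\pi^2}{60}\,\beta^4\,\lambda\,\Im\, V_\lambda ,
\ee
while the weights fluctuate by amounts of order one. For a narrow scalar these signals are diluted by the spectrum, and Eq.~(\ref{inverse}) magnifies the errors when the phases of $Z_1$ and $Z_2$ are close. We have not made a numerical sensitivity study. In particular we do not claim that $500\ {\rm fb}^{-1}$ would resolve all the couplings of the MSSM point of Ref.~\cite{godbole}. In a fit, our asymmetries should be used together with the rate asymmetries of that work, which retain the term quadratic in the Higgs amplitude. A real analysis would also need QCD corrections to production, notably to $E_k$, and the effect of cuts on the lepton energies.

\section{Conclusions}

We have shown that, in $\gamma\gamma\to t\bar t\to l^+l^-X$ with circularly polarised photons, the laboratory directions of the two leptons determine the whole Higgs exchange amplitude. Four weights and two beam settings give eight asymmetries which are exactly linear in the eight products $x_i,y_i$. We inverted them in closed form and proved that the inverse exists for any mass and nonzero width, for a class of spectra which includes the backscattered laser setup of Ref.~\cite{godbole}. The linear polarisation and the top helicity measurements of the earlier complete determination~\cite{achl} are therefore not necessary. A ninth asymmetry makes the result independent of the top decay vertex to all orders. The higher harmonics extend the determination to general spectra with an energy spread, to unknown masses and widths, and to overlapping scalars. The precision that can be reached at a given collider remains to be studied.

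\end{document}
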